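\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Preperiodic points and Vandermonde determinants]
{Preperiodic points and Vandermonde determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short elementary proof of a theorem of Baker and DeMarco: two complex numbers $a$ and $b$ are simultaneously preperiodic for infinitely many of the polynomials $z^d+c$ exactly when $a^d=b^d$. The proof evaluates one Vandermonde determinant in two ways, and it treats algebraic and transcendental points together. It uses no equidistribution, potential theory, heights, or non-archimedean absolute values.
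\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

Fix an integer $d\geq 2$, and write $f_c(z)=z^d+c$. For $a\in\CC$, let $S_a$ be the set of $c\in\CC$ for which $a$ is \emph{preperiodic} for $f_c$, meaning that the iterates $f_c^{(n)}(a)$ take only finitely many values. Our purpose is to give a new proof of the following theorem of Baker and DeMarco \cite[Theorem 1.1]{BD}.

\begin{theorem}\label{MainTheorem}
For all $d\geq2$ and all $a,b\in\CC$, the intersection $S_a\cap S_b$ is infinite if $a^d=b^d$, and it is finite if $a^d\neq b^d$.
\end{theorem}

The substance of the theorem is the finiteness assertion. We derive it from the observation that $f_c^{(n)}(a)-f_c^{(n)}(b)$ is a polynomial in $c$ whose leading coefficient grows exponentially with $n$, while its values on $S_a\cap S_b$ stay bounded. Apart from the basic properties of integral ring extensions, the only result we quote is the Noether normalization lemma, which is needed only when $a$ or $b$ is transcendental.

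\subsection{Historical background}

Zannier asked whether $S_0\cap S_1$ is finite when $d=2$, by analogy with the problems on torsion sections of elliptic families treated in \cite{MZ}. The solution in \cite{BD} has three parts. An adelic equidistribution theorem shows that infinitely many common parameters force the generalized Mandelbrot sets of $a$ and $b$ to agree. B\"ottcher coordinates and a distortion theorem then recover $a^d$ from the set attached to $a$. Transcendental points require a separate argument, involving Berkovich spaces over a function field and a theorem of Benedetto.

Ghioca, Hsia, and Tucker \cite{GHT} extended this strategy to other families of polynomials. Fili \cite{Fili} made it effective for Zannier's pair, and Fu \cite{Fu} used quantitative equidistribution to bound $|S_a\cap S_b|$ in terms of $d$ alone when $a^d\neq b^d$. Elementary arguments are known for $d=2$ and $a,b\in\ZZ$: Buff \cite{Buff} proved that $S_0\cap S_1=\{0,-1,-2\}$, and Huguin \cite{Huguin} settled the remaining pairs of integers. All earlier proofs of the full theorem known to us rely on adelic potential theory.

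Several of our ingredients come from earlier work. Obtaining finiteness from a small discriminant is the method of Fekete \cite{Fekete}; see \cite[Proposition 6.1]{BH} for an adelic version. In the dynamical plane, Benedetto \cite{Benedetto} estimated Vandermonde determinants using products of iterates indexed by base-$d$ expansions, and he balanced a loss of order $N\log N$ against a gain of order $N^2$. We use both devices in the parameter plane. Our way of handling transcendental numbers is a rudimentary form of Moriwaki's arithmetic over finitely generated fields \cite{Moriwaki}. Finally, Lee and Nam \cite[\S2]{LN} study the leading coefficient of $f_c^{(n)}(a)-f_c^{(n)}(b)$ for families in characteristic $p$. They do so after invoking an equality of local heights that comes from equidistribution. The point of this note is that, over $\CC$, the growth of this coefficient makes equidistribution unnecessary.

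\subsection{Overview of the proof}

Suppose first that $a$ and $b$ are algebraic integers with $a^d\neq b^d$. On $S_a\cap S_b$, the orbits of $a$ and $b$ are bounded independently of the parameter. Hence, for large $n$, the \emph{monic} polynomial
\[
u(c)=\frac{f_c^{(n+1)}(a)-f_c^{(n+1)}(b)}{d^n(a^d-b^d)}
\]
has modulus at most $1/2$ on $S_a\cap S_b$. It follows that the product $V$ of the differences of $N$ distinct common parameters has modulus at most $e^{-\varepsilon N^2}$, for some $\varepsilon>0$ and all large $N$. The same holds for every conjugate of $V$. As $V$ is a nonzero algebraic integer, $N$ is bounded.

Two adjustments give the general case. Denominators in $a$ cost only a factor $e^{O(N\log N)}$ (Proposition~\ref{Denominator}). For transcendental points, we replace Galois conjugation by homomorphisms that send a suitable transcendence basis into the unit circle (Lemma~\ref{Specialization}).

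\section{Algebraic background}

In this section we record a determinant identity and a substitute for the fact that a nonzero algebraic integer has a conjugate of modulus at least $1$.

\subsection{Vandermonde determinants}

For $c_1,\dots,c_N\in\CC$, put
\[
V(c_1,\dots,c_N)=\prod_{i<j}(c_j-c_i).
\]
If $P_k\in\CC[T]$ is monic of degree $k$ for $0\leq k<N$, then column operations on the Vandermonde matrix give
\begin{equation}\label{Vandermonde}
V(c_1,\dots,c_N)=\det\bigl(P_k(c_i)\bigr)_{1\leq i\leq N,\ 0\leq k<N}.
\end{equation}

\subsection{Specialization}

We use two textbook facts \cite[Chapter 5, Exercises 16 and 2]{AM}. The first is Noether normalization: a finitely generated $\QQ$-subalgebra of $\CC$ is integral over a subring $\QQ[t_1,\dots,t_r]$, where $r\geq0$ and the $t_i$ are algebraically independent over $\QQ$. The second is that a ring homomorphism $R\to\CC$ extends to any ring that is integral over $R$.

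\begin{lemma}\label{Specialization}
Given $x_1,\dots,x_m\in\CC$, there are a subring $\OO\subset\CC$, an integer $q\geq1$, a real number $H\geq1$, and a set $\Sigma$ of ring homomorphisms $\OO[1/q]\to\CC$ such that:
\begin{enumerate}
\item $\OO$ is integrally closed in $\CC$ and contains $qx_1,\dots,qx_m$;
\item $|\sigma(x_j)|\leq H$ for all $\sigma\in\Sigma$ and all $j$;
\item for each nonzero $y\in\OO$, some $\sigma\in\Sigma$ satisfies $|\sigma(y)|\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose algebraically independent $t=(t_1,\dots,t_r)$ such that each $x_j$ satisfies a monic equation with coefficients in $\QQ[t]$. Choose $q$ so that $q$ times each of these coefficients lies in $\ZZ[t]$. Let $\OO$ be the integral closure of $\ZZ[t]$ in $\CC$, and let $\Sigma$ consist of all homomorphisms $\sigma:\OO[1/q]\to\CC$ with $|\sigma(t_i)|=1$ for every $i$.

Each $qx_j$ is integral over $\ZZ[t]$, which gives (1). Applying $\sigma\in\Sigma$ to the equation for $x_j$ gives a monic equation for $\sigma(x_j)$ whose coefficients are bounded independently of $\sigma$. This gives (2).

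For (3), let $F(t,X)$ be the monic minimal polynomial of $y$ over $\QQ(t)$. By Gauss's lemma it lies in $\ZZ[t][X]$, so $\ZZ[t][y]\cong\ZZ[t][X]/(F)$. Since $y\neq0$, the polynomial $p(t)=F(t,0)$ is nonzero. The mean of $|p|^2$ over the torus $|\tau_1|=\dots=|\tau_r|=1$ (a single point if $r=0$) is the sum of the squares of the coefficients of $p$, which is at least $1$. Thus $|p(\tau)|\geq1$ at some point $\tau$ of the torus. The roots of $F(\tau,X)$ have product $\pm p(\tau)$, so one of them, say $\xi$, has $|\xi|\geq1$. The homomorphism $\ZZ[t][y]\to\CC$ defined by $t\mapsto\tau$ and $y\mapsto\xi$ extends to $\OO$, and then to $\OO[1/q]$.
\end{proof}

\section{Orbit polynomials}

For $a,b\in\CC$ and $n\geq0$, set
\[
A_n(T)=f_T^{(n+1)}(a),\qquad B_n(T)=f_T^{(n+1)}(b).
\]
Thus $A_0=T+a^d$ and $A_{n+1}=A_n^d+T$, and similarly for $B_n$. Both $A_n$ and $B_n$ are monic of degree $d^n$.

\subsection{Finite orbits}

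The first lemma controls the size and the denominators of a finite orbit without reference to the parameter. Bounds of this kind are well known; compare \cite[Propositions 3.3 and 3.9]{Fu}.

\begin{lemma}\label{Orbit}
Let $c\in S_a$ and $n\geq0$. Then:
\begin{enumerate}
\item $|A_n(c)|\leq|a|+2$;
\item if $\OO$ is a subring of $\CC$ that is integrally closed in $\CC$, and $q\geq1$ is an integer with $qa\in\OO$, then $qA_n(c)\in\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $z_n=A_n(c)$ form a finite set. Since $c=z_0-a^d$, they satisfy
\begin{equation}\label{Relation}
z_n^d=a^d+z_{n+1}-z_0.
\end{equation}
Let $M=\max_n|z_n|$. By \eqref{Relation} we have $M^d-|a|^d\leq2M$. If $M>|a|+2$, then $M^d-|a|^d\geq M^{d-1}(M-|a|)>2M$, a contradiction. This proves (1).

For (2), let $W$ be the finite set of numbers $w_n=qz_n$. By \eqref{Relation},
\[
w_n^d=(qa)^d+q^{d-1}(w_{n+1}-w_0).
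\]
So a monomial in the elements of $W$ with some exponent at least $d$ is an $\OO$-linear combination of monomials of smaller total degree. The ring $\OO[W]$ is therefore spanned over $\OO$ by the finitely many monomials with all exponents less than $d$. Hence it is integral over $\OO$, and $W\subset\OO$.
\end{proof}

\subsection{Two estimates for the determinant}

We now apply \eqref{Vandermonde} with two different choices of monic polynomials. In neither proposition do the $c_i$ need to be distinct.

\begin{proposition}\label{Denominator}
Let $\OO$ and $q$ be as in Lemma~\ref{Orbit}\,(2), and let $N=d^\ell$ with $\ell\geq1$. If $c_1,\dots,c_N\in S_a$, then $q^{d\ell N}V(c_1,\dots,c_N)\in\OO$.
\end{proposition}

\begin{proof}
For $0\leq k<N$, write $k=\sum_{n=0}^{\ell-1}e_nd^n$ with $0\leq e_n<d$, and put $P_k=\prod_{n=0}^{\ell-1}A_n^{e_n}$. This polynomial is monic of degree $k$ and is a product of at most $d\ell$ of the $A_n$. By Lemma~\ref{Orbit}\,(2), we have $q^{d\ell}P_k(c_i)\in\OO$ for all $i$ and $k$. Now use \eqref{Vandermonde}.
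\end{proof}

\begin{proposition}\label{Size}
Let $H\geq1$, choose an integer $n$ with $d^n\geq4H(H+2)$, and put $L=d^n-1$. Suppose that $|a|\leq H$, $|b|\leq H$, and $|a^d-b^d|\geq1/H$. If $c_1,\dots,c_N\in S_a\cap S_b$, then
\[
|V(c_1,\dots,c_N)|\leq N^N(H+2)^{LN}\,2^{-N(N-1)/(2L)}.
\]
\end{proposition}

\begin{proof}
We have $A_0-B_0=a^d-b^d$ and, for $m\geq0$,
\[
A_{m+1}-B_{m+1}=(A_m-B_m)\bigl(A_m^{d-1}+A_m^{d-2}B_m+\dots+B_m^{d-1}\bigr).
\]
The last factor has degree $d^{m+1}-d^m$ and leading coefficient $d$. By induction, $A_n-B_n$ has degree $d^n-1$ and leading coefficient $d^n(a^d-b^d)$. Thus
\[
u=\frac{A_n-B_n}{d^n(a^d-b^d)}
\]
is monic of degree $L$. Lemma~\ref{Orbit}\,(1), applied to both $a$ and $b$, gives
\[
|u(c_i)|\leq\frac{2(H+2)H}{d^n}\leq\frac12
\qquad\text{and}\qquad |A_0(c_i)|\leq H+2.
\]

For $0\leq k<N$, write $k=sL+j$ with $0\leq j<L$, and put $P_k=A_0^{\,j}u^s$. This polynomial is monic of degree $k$. Since $s>k/L-1$,
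\[
|P_k(c_i)|\leq(H+2)^{L-1}2^{-s}\leq(H+2)^L\,2^{-k/L}.
\]
The determinant \eqref{Vandermonde} is a sum of $N!\leq N^N$ terms, each having one factor for every $k$. As $\sum_{k<N}k=N(N-1)/2$, the estimate follows.
\end{proof}

\subsection{A single point}

The last lemma supplies the easy half of the theorem. Its proof adapts Huguin's argument for $d=2$ \cite[\S1]{Huguin}.

\begin{lemma}\label{Infinite}
No set $S_a$ is finite.
\end{lemma}

\begin{proof}
Fix $\zeta\neq1$ with $\zeta^d=1$. For each $n\geq0$, choose a root $c_n$ of $A_{n+1}-\zeta A_n$, taking $c_n\neq0$ if $a=0$. This is possible because the polynomial has degree at least $2$, and when $a=0$ it is congruent to $(1-\zeta)T$ modulo $T^2$.

Put $z_m=A_m(c_n)$. Then $z_{n+1}^d=z_n^d$, so $z_{n+2}=z_{n+1}$ and $c_n\in S_a$. If also $z_{n+1}=z_n$, then both vanish, since $\zeta\neq1$. This gives $c_n=z_{n+1}-z_n^d=0$ and then $a^{d^{n+1}}=z_n=0$, contrary to the choice of $c_n$. So the sequence $(z_m)$ becomes constant exactly at $m=n+1$, and the $c_n$ are therefore distinct.
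\end{proof}

\section{Proof of Theorem~\ref{MainTheorem}}

\subsection{The main theorem}

It remains to compare the two estimates.

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
If $a^d=b^d$, then $f_c(a)=f_c(b)$ for all $c$. Hence $S_a=S_b$, and this set is infinite by Lemma~\ref{Infinite}.

Suppose that $a^d\neq b^d$. Apply Lemma~\ref{Specialization} to the three numbers $a$, $b$, and $(a^d-b^d)^{-1}$ to obtain $\OO$, $q$, $H$, and $\Sigma$. Fix $L$ in terms of $H$ as in Proposition~\ref{Size}.

Let $N=d^\ell$ with $\ell\geq1$, and suppose that $S_a\cap S_b$ contains $N$ distinct elements $c_1,\dots,c_N$. They lie in $\OO[1/q]$ by Lemma~\ref{Orbit}\,(2), since $c_i=A_0(c_i)-a^d$. By Proposition~\ref{Denominator},
\[
y=q^{d\ell N}V(c_1,\dots,c_N)
\]
is a nonzero element of $\OO$. Choose $\sigma\in\Sigma$ with $|\sigma(y)|\geq1$.

A relation $f_c^{(j)}(z)=f_c^{(k)}(z)$ is a polynomial equation in $c$ and $z$ with integer coefficients, so it is preserved by $\sigma$. Thus every $\sigma(c_i)$ lies in $S_{\sigma(a)}\cap S_{\sigma(b)}$. By Lemma~\ref{Specialization}\,(2), the pair $\sigma(a),\sigma(b)$ satisfies the hypotheses of Proposition~\ref{Size}. Therefore
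\[
1\leq q^{d\ell N}\bigl|V(\sigma(c_1),\dots,\sigma(c_N))\bigr|
\leq q^{d\ell N}N^N(H+2)^{LN}\,2^{-N(N-1)/(2L)}.
\]
Taking logarithms and dividing by $N=d^\ell$, we obtain
\begin{equation}\label{Final}
\frac{d^\ell-1}{2L}\leq\ell\log_2(dq^d)+L\log_2(H+2).
\end{equation}
Here $q$, $H$, and $L$ depend only on $a$, $b$, and $d$. The left side grows exponentially in $\ell$ and the right side linearly, so \eqref{Final} fails for large $\ell$. For any such $\ell$, the set $S_a\cap S_b$ has fewer than $d^\ell$ elements.
\end{proof}

\subsection{Remark: explicit bounds}

The argument is effective. For Zannier's question, where $d=2$, $a=0$, and $b=1$, we can take $\OO$ to be the ring of algebraic integers, with $q=H=1$ and $L=15$. Inequality \eqref{Final} then fails at $\ell=10$, so $|S_0\cap S_1|<2^{10}$. This is far from the true value $3$ found in \cite{Buff}. In general our bound depends on $a$ and $b$, so it does not recover the uniformity proved in \cite{Fu}.

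\end{document}
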